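\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,a4wide,tikz-cd,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Xr}{\bar{\mathcal{X}}}
\newcommand{\Xfr}{\bar{\mathcal{X}}^{\mathrm{fr}}_{2,r}}
\newcommand{\Wr}{\bar{W}}
\newcommand{\Braff}{\mathfrak{Br}^{\mathrm{aff}}_n}
\newcommand{\Haff}{\mathfrak{H}^{\mathrm{aff}}_n}
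\newcommand{\Hct}{\mathfrak{H}^{\mathrm{ct}}_{n,r}}
\newcommand{\MFn}{\mathbf{MF}_n}
\newcommand{\MFfr}{\mathbf{MF}^{\mathrm{fr}}_{n,r}}
\newcommand{\Kth}{\mathrm{K}}
\newcommand{\one}{\mathds{1}}
\newcommand{\fgt}{\mathrm{fgt}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\eps}{\varepsilon}

\title[Faithfulness for the cyclotomic Hecke algebra]{A short proof of faithfulness for the matrix factorization model of a cyclotomic Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov and Rozansky mapped the cyclotomic Hecke algebra of level $r$ to the equivariant K-theory of framed matrix factorizations, and showed that the map is injective for $r=1$. We give a short proof of their theorem which yields injectivity for every $r$. To each standard tableau we attach an affine space of pairs of matrices on which the commutator is a system of linear coordinates. The Euler characteristic over this space detects the Jucys-Murphy projector of the tableau.
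\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note we reprove the main theorem of \cite{OR18} and extend its injectivity statement to framings of any dimension.

\subsection{Hecke algebras}

Let $n,r\ge1$. The affine braid group $\Braff$ has generators $\sigma_1,\dots,\sigma_{n-1},\Delta_n$. The $\sigma_i$ obey the usual braid relations, and
\[
\sigma_{n-1}\Delta_n\sigma_{n-1}\Delta_n=\Delta_n\sigma_{n-1}\Delta_n\sigma_{n-1},\qquad
\sigma_i\Delta_n=\Delta_n\sigma_i\quad(i<n-1).
\]
The recursion $\Delta_i=\sigma_i\Delta_{i+1}\sigma_i$ defines commuting elements $\Delta_1,\dots,\Delta_n$. Imposing
\begin{equation}\label{eq:hecke}
(\sigma_i-q)(\sigma_i+q^{-1})=0
\end{equation}
on the group algebra over $\CC[q^{\pm1}]$ gives the affine Hecke algebra $\Haff$. Put $R=\CC[q^{\pm1},a_1,\dots,a_r]$. The cyclotomic Hecke algebra $\Hct$ is the quotient of $R[\Braff]$ by \eqref{eq:hecke} and
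\begin{equation}\label{eq:cyc}
(\Delta_n-a_1)\cdots(\Delta_n-a_r)=0.
\end{equation}
We write $\kappa^{\ct}\colon\Braff\to\Hct$ for the natural map. The images of the $\Delta_i$ are the Jucys-Murphy elements, and we keep the notation $\Delta_i$ for them.

\subsection{The unframed category}

Let $T\subset B\subset G=\mathrm{GL}_n(\CC)$ be the diagonal and the upper-triangular subgroups. Let $\frb$ and $\frn$ be the spaces of upper-triangular and strictly upper-triangular matrices. Set
\[
\Xr_2=\frb\times G\times\frn,\qquad \Wr(X,g,Y)=\Tr(X\Ad_gY).
\]
The group $B^2\times\CC^*_q\times\CC^*_t$ acts by
\[
(b_1,b_2,q,t)\cdot(X,g,Y)=(q^2\Ad_{b_1}X,\;b_1gb_2^{-1},\;q^{-2}t^2\Ad_{b_2}Y).
\]
In \cite{OR16,OR17} Oblomkov and Rozansky equip the category $\MFn$ of equivariant matrix factorizations of $\Wr$ with a convolution product $\star$, and construct a homomorphism $\Phi^{\aff}\colon\Braff\to(\MFn,\star)$. In K-theory it induces a homomorphism $\phi^{\aff}\colon\Haff\to\Kth(\MFn)$. We take this unframed theory as given, as does \cite{OR18}. The facts we use are listed in section~\ref{sec:unframed}.

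\subsection{Framing}

Let $\calV_r=\Hom(\CC^r,\CC^n)$, and let $T_{\mathbf a}$ be the diagonal torus of $\mathrm{GL}_r$, with characters $a_1,\dots,a_r$. The first copy of $B$ and the torus $T_{\mathbf a}$ act on $\calV_r$ by $v\mapsto b_1v\mathbf a^{-1}$. A triple $(X,Y,v)$ is \emph{stable} if $\CC\langle X,Y\rangle\,v(\CC^r)=\CC^n$. Consider the open set
\[
\Xfr=\{(X,g,Y,v)\in\Xr_2\times\calV_r\mid (X,\Ad_gY,v)\text{ is stable}\},
\]
and let $\MFfr$ be the category of equivariant matrix factorizations of $\Wr$ on it. The weights of $\CC^*_t$ serve as the homological grading. The complexified Grothendieck ring $\Kth(\MFfr)$ is therefore an algebra over the character ring
\[
\hat R=\CC[q^{\pm1},a_1^{\pm1},\dots,a_r^{\pm1}]\quad\text{of the torus}\quad A=\CC^*_q\times T_{\mathbf a}.
\]
Pull-back along the projection $\fgt\colon\Xfr\to\Xr_2$ respects convolution (Lemma~\ref{lem:monoidal}), so $\Phi^{\ct}=\fgt^*\circ\Phi^{\aff}$ is a homomorphism. We write $\one$ both for $\Phi^{\aff}(1)$ and for its pull-back.

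\begin{theorem}\label{thm:main}
For all $n,r\ge1$ there is a homomorphism of $R$-algebras $\phi^{\ct}$ which makes the square
\[
\begin{tikzcd}[column sep=large]
\Braff\ar[r,"\Phi^{\ct}"]\ar[d,"\kappa^{\ct}"']&\MFfr\ar[d,"\Kth"]\\
\Hct\ar[r,"\phi^{\ct}"]&\Kth(\MFfr)
\end{tikzcd}
\]
commute. This homomorphism is injective.
\end{theorem}

With injectivity restricted to $r=1$, this is \cite[Theorem 1.3.2]{OR18}. Injectivity for larger $r$ is announced there without proof. The same paper conjectures that $\phi^{\ct}$ is surjective; we do not address that question. Letting $r$ grow, we recover another assertion of \cite{OR18}.

\begin{cor}\label{cor:aff}
The homomorphism $\phi^{\aff}$ is injective.
\end{cor}

\subsection{Tableaux and linear functionals}

Let $\lambda$ be an $r$-tuple of Young diagrams with $n$ squares in total. We write a square as $u=(k,l;s)$, where $k,l\ge0$ are its row and column and $s$ is the number of its diagram. The \emph{content} of this square is the character $a_sq^{2(l-k)}$ of $A$. A \emph{standard tableau} $\tau$ of shape $\lambda$ labels the squares by $1,\dots,n$, increasingly along rows and columns. Let $u_i$ be the square with label $n+1-i$, and let $z_i(\tau)$ be its content.

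Our main tool is the following statement.

\begin{theorem}\label{thm:functional}
For every standard tableau $\tau$ there is an $\hat R$-linear map $\eps_\tau\colon\Kth(\MFfr)\to\hat R$ such that, with $z_i=z_i(\tau)$,
\[
\eps_\tau\bigl(\phi^{\ct}(f(\Delta_1,\dots,\Delta_n))\bigr)
=\pm f(z_1,\dots,z_n)\prod_{i<j,\ z_i\ne z_j}\Bigl(1-\frac{z_i}{z_j}\Bigr)
\]
for every polynomial $f$ with coefficients in $R$.
\end{theorem}

\subsection{Outline of the proof}

A tableau determines a torus-fixed point of $\Xfr$. The first candidate for $\eps_\tau$ is the character of the fiber at this point. On $\one$ it takes the value $\prod_{i<j}(1-z_i/z_j)$, which vanishes as soon as two squares lie on one diagonal. We therefore enlarge the point to an affine space $S_\tau$ of fixed points, with one coordinate for each vanishing factor. On $S_\tau$ the commutator of the two matrices is an invertible linear function of the coordinates. As a result, the Euler characteristic over $S_\tau$ is finite, and each vanishing factor is replaced by $-1$. Injectivity then follows from the generic semisimplicity of $\Hct$.

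The argument of \cite{OR18} for $r=1$ uses the affine charts of the free flag Hilbert scheme from \cite{OR17a}, a pair of functors between sheaves on that scheme and matrix factorizations, and the induction functors. It compares the Jucys-Murphy projectors with the classes of the charts by induction on $n$. The space $S_\tau$ replaces all of these steps, and no statement of \cite{OR18} is assumed below.

Several ideas do come from earlier work. Our construction of $\phi^{\ct}$ follows \cite{OR16,OR18}, and the plan of testing injectivity on the Jucys-Murphy subalgebra after restricting to $g=1$ is that of \cite{OR18}. The correspondence between projectors and fixed points of the flag Hilbert scheme is due to Gorsky, Negu\c{t} and Rasmussen \cite{GNR}. The fixed points are the familiar monomial ones \cite{NY}. Krylov, Paegelow and Shlykov \cite{KPS} recently matched their weights with contents in order to describe the Jucys-Murphy center by the K-theory of the Gieseker variety. For a variant of the category with $r=1$, a comparison with Soergel bimodules is given in \cite{OR20}; we do not use it.

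Section~\ref{sec:conv} constructs $\phi^{\ct}$. Section~\ref{sec:slices} defines $S_\tau$ and proves Theorem~\ref{thm:functional}. Section~\ref{sec:proj} deduces injectivity.

\section{Convolution algebras}\label{sec:conv}

In this section we fix conventions, check that the framing is compatible with convolution, and verify the cyclotomic relation.

\subsection{Quoted facts on the unframed category}\label{sec:unframed}

An object of $\MFn$ or $\MFfr$ has an \emph{underlying factorization} $(M,D)$. Here $M$ is a $\ZZ_2$-graded vector bundle of finite rank, $D$ is an odd endomorphism with $D^2=\Wr$, and $D$ commutes with $T^2$ and $A$. The object also carries correction terms, which encode equivariance for the unipotent part of $B^2$. Forgetting them is a functor that preserves shifts and cones \cite[\S2.3]{OR17}.

As usual on a non-affine variety (cf.\ \cite{Orl}), push-forwards are derived, and an object whose underlying factorization is locally contractible is zero. Differentiating $D^2=\Wr$ in a local trivialization shows that every partial derivative of $\Wr$ is null-homotopic. This gives the standard fact that
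\begin{equation}\label{eq:crit}
\text{a factorization of $\Wr$ is contractible near each point where }d\Wr\ne0.
\end{equation}

For a point $(X,g_{12},g_{23},Y)$ of $\Xr_3=\frb\times G^2\times\frn$, put $X'=\Ad_{g_{12}}^{-1}X$ and $Y'=\Ad_{g_{23}}Y$. Define three maps to $\Xr_2$ by
\[
\bar\pi_{12}=(X,g_{12},Y'_{++}),\qquad
\bar\pi_{23}=(X'_+,g_{23},Y),\qquad
\bar\pi_{13}=(X,g_{12}g_{23},Y),
\]
where the subscripts $+$ and $++$ take the upper and the strictly upper triangular part. The convolution is
\begin{equation}\label{eq:conv}
\calF\star\calG=\bar\pi_{13*}\bigl(\mathrm{CE}_{\frn}(\calE)^T\bigr),\qquad
\calE=\bar\pi_{12}^*\calF\otimes\bar\pi_{23}^*\calG.
\end{equation}
The Chevalley-Eilenberg complex and the invariants refer to the middle copy of $B$, for which $\calE$ is given suitable correction terms \cite[\S5.4]{OR16}.

Let $\chi_i(b)=b_{ii}$, and let $\calF\langle\chi_i\rangle$ be the twist of $\calF$ by this character of the first copy of $B$. We denote the induced operator on K-theory by $\calL_i$.\footnote{Twisting by a character means tensoring with that one-dimensional representation. If twists are normalized by the dual representations, one dualizes the cohomology in \eqref{eq:eps} and nothing else changes. Inverting $q$ alone amounts to transposing the diagrams.} We use three published results.

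\begin{enumerate}
\item[(F1)] \cite[\S7.1]{OR16} The unit $\one$ of $\MFn$ has as its underlying factorization the Koszul factorization of the locus $g\in B$:
\[
M=\calO\otimes\Lambda^\bullet\langle\theta_{ij}\rangle_{i>j},\qquad
D=\sum_{i>j}\Bigl(g_{ij}\frac{\partial}{\partial\theta_{ij}}+w_{ij}\theta_{ij}\Bigr),\qquad
\Wr=\sum_{i>j}g_{ij}w_{ij}.
\]
Here $\theta_{ij}$ has the same $T^2\times\CC^*_q$-weight as the function $g_{ij}$.
\item[(F2)] \cite[\S3]{OR17} The map $\Phi^{\aff}$ is a homomorphism, and $\Phi^{\aff}(\Delta_i)=\one\langle\chi_i\rangle$.
\item[(F3)] \cite[\S14.2]{OR16} The classes $[\Phi^{\aff}(\sigma_i)]\in\Kth(\MFn)$ satisfy \eqref{eq:hecke}.
\end{enumerate}

\subsection{Framed convolution}

Extend the three maps to $\Xr_3\times\calV_r$, letting $\bar\pi_{12}$ and $\bar\pi_{13}$ keep $v$ and letting $\bar\pi_{23}$ send it to $g_{12}^{-1}v$. The convolution on $\MFfr$ is defined by \eqref{eq:conv} on the open set $U=\bigcap_{i<j}\bar\pi_{ij}^{-1}(\Xfr)$.

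\begin{lemma}\label{lem:monoidal}
For $\calF,\calG\in\MFn$ we have $\fgt^*(\calF\star\calG)\cong\fgt^*\calF\star\fgt^*\calG$.
\end{lemma}

\begin{proof}
Let $U'=\bar\pi_{13}^{-1}(\Xfr)\supset U$. Formula \eqref{eq:conv} computes the right side when applied on $U$. By flat base change, it computes the left side when applied on $U'$.

Let $C\subset U'$ be the closed set where $X'\in\frb$ and $Y'\in\frn$. At a point of $C$, the stability conditions for $\bar\pi_{12}$ and $\bar\pi_{13}$ both concern the triple $(X,\Ad_{g_{12}}Y',v)$. The condition for $\bar\pi_{23}$ concerns its conjugate $(X',Y',g_{12}^{-1}v)$. Hence $C\subset U$.

For the trace form we have $\frn^\perp=\frb$ and $\frb^\perp=\frn$. So if $X'\notin\frb$, the derivative of $\Wr$ along $\frn$ is nonzero at the image under $\bar\pi_{12}$. If $Y'\notin\frn$, the derivative of $\Wr$ along $\frb$ is nonzero at the image under $\bar\pi_{23}$. By \eqref{eq:crit}, $\calE$ is locally contractible on $O=U'\setminus C$, and thus contractible on every affine open subset of $O$.

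Now compute push-forwards by \v{C}ech complexes of torus-invariant affine covers. Filtering by the \v{C}ech and Chevalley-Eilenberg degrees, we see that \eqref{eq:conv} applied on $O$ or on $O\cap U$ is a finite iterated extension of contractible factorizations. Both are therefore zero. The Mayer-Vietoris triangle for $U'=U\cup O$ finishes the proof.
\end{proof}

\subsection{The homomorphism $\phi^{\ct}$}\label{sec:exist}

By Lemma~\ref{lem:monoidal} and (F2), the rule $\beta\mapsto[\Phi^{\ct}(\beta)]$ extends to a homomorphism $R[\Braff]\to\Kth(\MFfr)$. By (F3) it respects \eqref{eq:hecke}. A twist for the first copy of $B$ passes through \eqref{eq:conv}, so $(\calL_ix)\star y=\calL_i(x\star y)$. Together with (F2) this shows that, for any polynomial $f$,
\begin{equation}\label{eq:JM}
f(\Delta_1,\dots,\Delta_n)\longmapsto f(\calL_1,\dots,\calL_n)[\one].
\end{equation}
The existence of $\phi^{\ct}$, and the commutativity of the square, thus reduce to the next statement.

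\begin{prop}
In $\Kth(\MFfr)$ we have $\prod_{s=1}^r(\calL_n-a_s)[\one]=0$.
\end{prop}

\begin{proof}
The entry $v_{ns}$ of the last row of $v$ is an equivariant section of the trivial line bundle twisted by $\chi_na_s^{-1}$. Let $\calF$ be the tensor product of $\one$ with the Koszul complex of $v_{n1},\dots,v_{nr}$. It is an iterated cone, with class $\prod_s(1-a_s^{-1}\calL_n)[\one]$.

The Koszul complex is contractible near any point where some $v_{ns}\ne0$. By (F1), $\one$ is contractible near any point where $g\notin B$. These two cases cover $\Xfr$. Indeed, if $g\in B$ and all $v_{ns}$ vanish, then the span of the first $n-1$ basis vectors contains the image of $v$ and is preserved by $X$ and $\Ad_gY$, which violates stability. Hence $\calF=0$.
\end{proof}

\section{Slices attached to tableaux}\label{sec:slices}

In this section we construct the space $S_\tau$ and take Euler characteristics over it. The tableau $\tau$, of shape $\lambda$, is fixed throughout, and $z_i=z_i(\tau)$.

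\subsection{Construction of the slice}

Index the standard basis of $\CC^n$ by the squares of $\lambda$, so that $e_{u_i}$ is the $i$-th basis vector. Put $e_u=0$ for $u\notin\lambda$. Then $\frn$ consists of the operators that send each $e_u$ to a combination of vectors with larger labels. For $u=(k,l;s)$ write $u+(k',l')=(k+k',l+l';s)$. Define $X_0,Y_0\in\frn$ and $v_0\in\calV_r$ by
\[
X_0e_u=e_{u+(1,0)},\qquad Y_0e_u=e_{u+(0,1)},\qquad
v_0=\bigl(e_{(0,0;1)},\dots,e_{(0,0;r)}\bigr).
\]
The matrices $X_0$ and $Y_0$ commute, and the transpose of $X_0$ acts by $X_0^\top e_u=e_{u-(1,0)}$.

Consider the homomorphisms
\[
z=\mathrm{diag}(z_1,\dots,z_n)\colon A\to T,\qquad
\rho=(z,z,\mathrm{id})\colon A\to T^2\times A.
\]
Let $\frm\subset\frn$ be the subspace fixed by $\Ad_z$. It is spanned by the matrix units $E_{ij}$ with $i<j$ and $z_i=z_j$. Equivalently, $Z\in\frm$ means that each $Ze_u$ is a combination of the vectors $e_{u+(p,p)}$ with $p\ge1$. Set
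\[
Y_Z=Y_0+ZX_0^\top,\qquad S_\tau=\{(X_0,1,Y_Z,v_0)\mid Z\in\frm\}.
\]

\begin{lemma}\label{lem:slice}
\leavevmode
\begin{enumerate}
\item $S_\tau\subset\Xfr$, and $\Wr$ vanishes on $S_\tau$.
\item The torus $\rho(A)$ fixes every point of $S_\tau$.
\item The map $Z\mapsto[Y_Z,X_0]$ is a linear automorphism of $\frm$. In particular, $Z$ is a coordinate on $S_\tau\cong\frm$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $ZX_0^\top$ sends $e_u$ to a combination of the $e_{u+(p-1,p)}$ with $p\ge1$. These have larger labels, so $Y_Z\in\frn$, and hence $\Tr(X_0Y_Z)=0$. Since $X_0^\top$ kills the vectors of row $0$, we have $e_{(k,l;s)}=X_0^kY_Z^le_{(0,0;s)}$. This proves stability.

(2) A step down multiplies the content by $q^{-2}$, and a step to the right multiplies it by $q^2$. Hence $\Ad_zX_0=q^{-2}X_0$ and $\Ad_zY_Z=q^2Y_Z$. The square $(0,0;s)$ has content $a_s$, so $zv_0\mathbf a^{-1}=v_0$.

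(3) If $u+(1,0)\in\lambda$, then $X_0^\top X_0e_u=e_u$. Otherwise no square $u+(p,p)$ with $p\ge1$ belongs to $\lambda$, and $Ze_u=0$. Therefore $ZX_0^\top X_0=Z$, and
\[
[Y_Z,X_0]=[ZX_0^\top,X_0]=Z-X_0ZX_0^\top.
\]
The matrix $X_0ZX_0^\top$ lies in $\frn$ and is fixed by $\Ad_z$, so it lies in $\frm$. The endomorphism $Z\mapsto X_0ZX_0^\top$ of $\frm$ is nilpotent, because $X_0$ is. The identity minus a nilpotent map is invertible.
\end{proof}

The smallest case with $\frm\neq0$ is the $2\times2$ diagram. There $Z=cE_{14}$, the operator $Y_Z$ differs from $Y_0$ only in that $Y_Ze_{(1,0;1)}=(1+c)e_{(1,1;1)}$, and $[Y_Z,X_0]=cE_{14}$.

\subsection{Proof of Theorem~\ref{thm:functional}}

We shall use the identity
\begin{equation}\label{eq:deriv}
\frac{\partial\Wr}{\partial g_{ij}}\Big|_{g=1}=\Tr\bigl(X[E_{ij},Y]\bigr)=[Y,X]_{ji}.
\end{equation}

Given $\calF\in\MFfr$, let $\calF|_{S_\tau}$ be the restriction of its underlying factorization. By parts (1) and (2) of Lemma~\ref{lem:slice}, this is a two-periodic complex of finitely generated $\CC[\frm]$-modules, on which $A$ acts $\CC[\frm]$-linearly through $\rho$. By part (3) and \eqref{eq:deriv}, we have $d\Wr\ne0$ at every point of $S_\tau$ with $Z\ne0$. So by \eqref{eq:crit} the cohomology of $\calF|_{S_\tau}$ is supported at $Z=0$, and is finite-dimensional. Define
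\begin{equation}\label{eq:eps}
\eps_\tau(\calF)=\ch_A H^{\mathrm{even}}(\calF|_{S_\tau})-\ch_A H^{\mathrm{odd}}(\calF|_{S_\tau})\in\hat R.
\end{equation}

This expression vanishes on locally contractible objects and changes sign under the shift. It is additive on cones, by the six-term exact sequence of cohomology. Hence it descends to $\Kth(\MFfr)$. Twisting $\calF$ by a character multiplies \eqref{eq:eps} by the pull-back of that character along $\rho$. Thus $\eps_\tau$ is $\hat R$-linear and $\eps_\tau\circ\calL_i=z_i\,\eps_\tau$. In view of \eqref{eq:JM}, it remains to evaluate $\eps_\tau(\one)$.

Differentiating $\Wr=\sum_{i>j} g_{ij}w_{ij}$ at $g=1$ and using \eqref{eq:deriv} gives $w_{ij}|_{g=1}=[Y,X]_{ji}$. Both $\theta_{ij}$ and $E_{ji}\in\frn$ have weight $z_j/z_i$ under $\rho$. Identifying them, we obtain from (F1)
\[
\one|_{S_\tau}=\bigl(\CC[\frm]\otimes\Lambda^\bullet\frn,\ [Y_Z,X_0]\wedge\bigr).
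\]
Write $\frn=\frm\oplus\frm'$, where $\frm'$ is spanned by the $E_{ij}$ with $i<j$ and $z_i\ne z_j$. By part (3) of the lemma, the complex is the tensor product of $\Lambda^\bullet\frm'$, with zero differential, and the Koszul complex of a system of linear coordinates on $\frm$. The cohomology of the second factor is the line $\Lambda^{\dim\frm}\frm$, on which $A$ acts trivially. Consequently
\[
\eps_\tau(\one)=(-1)^{\dim\frm}\prod_{i<j,\ z_i\ne z_j}\Bigl(1-\frac{z_i}{z_j}\Bigr),
\]
as required.\qed

\section{Jucys-Murphy projectors and injectivity}\label{sec:proj}

In this section we combine Theorem~\ref{thm:functional} with the structure theory of the cyclotomic Hecke algebra.

\subsection{The generic algebra}

Let $\FF$ be the fraction field of $R$. Let $\mathfrak H^+$ be the $R$-algebra with the generators and relations of $\Hct$, but with no inverse of $\Delta_n$ adjoined. This is the algebra of Ariki and Koike with Hecke parameter $q^2$: its standard generators are $q\sigma_{n-k}$, and its $k$-th Jucys-Murphy element is $\Delta_{n+1-k}$.

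\begin{theorem}[{\cite[\S3]{AK}}]\label{thm:AK}
The product $\Delta_1\cdots\Delta_n$ is central in $\mathfrak H^+$. The elements $\Delta_1^{m_1}\cdots\Delta_n^{m_n}\sigma_w$, with $0\le m_i<r$ and $w\in S_n$, form an $R$-basis of $\mathfrak H^+$. Moreover,
\[
\FF\otimes_R\mathfrak H^+\cong\bigoplus_\lambda\End_\FF(V_\lambda),
\]
where $\lambda$ runs over the $r$-tuples of diagrams with $n$ squares. The space $V_\lambda$ has a basis indexed by the standard tableaux of shape $\lambda$, and $\Delta_i$ multiplies the vector indexed by $\tau$ by $z_i(\tau)$.
\end{theorem}

The algebra $\Hct$ is obtained from $\mathfrak H^+$ by inverting the central element $\Delta_1\cdots\Delta_n$. Hence it is torsion-free over $R$, and $\FF\otimes_R\Hct=\FF\otimes_R\mathfrak H^+$.

A standard tableau is determined by its sequence of contents, since each successive label must go to the first free square on the prescribed diagonal. Given $\tau$, choose for every standard tableau $\tau'\ne\tau$, of any shape, an index $i=i(\tau')$ with $z_i(\tau')\ne z_i(\tau)$. Put
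\[
f_\tau(x_1,\dots,x_n)=\prod_{\tau'\ne\tau}\bigl(x_{i(\tau')}-z_{i(\tau')}(\tau')\bigr),\qquad
Q_\tau=f_\tau(\Delta_1,\dots,\Delta_n).
\]
The polynomial $f_\tau$ vanishes at the contents of every tableau except $\tau$, where it does not vanish. So $Q_\tau$ lies in the summand $\End_\FF(V_\lambda)$ given by the shape of $\tau$.

\subsection{Proof of Theorem~\ref{thm:main}}

The homomorphism $\phi^{\ct}$ was constructed in section~\ref{sec:exist}. Suppose that its kernel $I$ is nonzero. Since $\Hct$ is torsion-free, $\FF\otimes_RI$ is a nonzero two-sided ideal of $\bigoplus_\lambda\End_\FF(V_\lambda)$, so it contains one of the summands. Choose a standard tableau $\tau$ of the corresponding shape. Then $cQ_\tau\in I$ for some nonzero $c\in R$. Theorem~\ref{thm:functional} now gives
\[
0=\eps_\tau\bigl(\phi^{\ct}(cQ_\tau)\bigr)
=c\,f_\tau\bigl(z_1(\tau),\dots,z_n(\tau)\bigr)\,\eps_\tau(\one).
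\]
All three factors on the right are nonzero elements of the domain $\hat R$. This is a contradiction.\qed

\subsection{Proof of Corollary~\ref{cor:aff}}

The algebra $\Haff$ is spanned over $\CC[q^{\pm1}]$ by the elements $\Delta_1^{m_1}\cdots\Delta_n^{m_n}\sigma_w$ with $m_i\in\ZZ$. Suppose $h\ne0$ and $\phi^{\aff}(h)=0$. After multiplying $h$ by a power of $\Delta_1\cdots\Delta_n$, we may assume that all its exponents $m_i$ are non-negative. Take $r$ larger than all of them. By Theorem~\ref{thm:AK}, the image of $h$ in $\Hct$ is nonzero. But $\phi^{\ct}$ sends this image to $\fgt^*\phi^{\aff}(h)=0$, contrary to Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{OR18} A.~Oblomkov and L.~Rozansky, \emph{A categorification of a cyclotomic Hecke algebra}, arXiv:1801.06201.

\bibitem{OR16} A.~Oblomkov and L.~Rozansky, \emph{Knot homology and sheaves on the Hilbert scheme of points on the plane}, Selecta Math. (N.S.) \textbf{24} (2018), 2351--2454; arXiv:1608.03227. Section numbers are as cited in \cite{OR18}.

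\bibitem{OR17} A.~Oblomkov and L.~Rozansky, \emph{Affine braid group, JM elements and knot homology}, Transform. Groups \textbf{24} (2019), 531--544; arXiv:1702.03569.

\bibitem{OR17a} A.~Oblomkov and L.~Rozansky, \emph{HOMFLYPT homology of Coxeter links}, arXiv:1706.00124.

\bibitem{GNR} E.~Gorsky, A.~Negu\c{t} and J.~Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov-Rozansky homology}, Adv. Math. \textbf{378} (2021), 107542.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005), 313--355.

\bibitem{KPS} V.~Krylov, R.~Paegelow and P.~Shlykov, \emph{K-theory of the Gieseker variety and type A cyclotomic Hecke algebra}, arXiv:2605.11579.

\bibitem{OR20} A.~Oblomkov and L.~Rozansky, \emph{Soergel bimodules and matrix factorizations}, arXiv:2010.14546.

\bibitem{Orl} D.~Orlov, \emph{Matrix factorizations for nonaffine LG-models}, Math. Ann. \textbf{353} (2012), 95--108.

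\bibitem{AK} S.~Ariki and K.~Koike, \emph{A Hecke algebra of $(\ZZ/r\ZZ)\wr\mathfrak S_n$ and construction of its irreducible representations}, Adv. Math. \textbf{106} (1994), 216--243.

\end{thebibliography}

\end{document}
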